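\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Str}{Str}

\title{Clique bounds for the rank of rigidity matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sequences of copies of $K_{d+2}$ give an upper bound on the rank of a graph in any abstract $d$-rigidity matroid.
Clinch, Jackson and Tanigawa proved that this bound is exact for the generic cofactor matroid when $d=3$, and it has been conjectured to be exact in every dimension.
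We disprove this conjecture for all $d\geq 54$ by showing that the bound is not even submodular.
The counterexample is a union of seven iterated cones.
We also prove a different clique bound for generic rigidity in $\R^d$, which is exact on our example.
Its proof shows that every maximal subgraph obeying Maxwell's sparsity count has at least as many edges as the rank of the graph.
This settles a conjecture of Cheng and Sitharam, previously known for $d\leq 11$.
\end{abstract}

\section{Introduction}

Place the vertices of a graph $G$ at generic points of $\R^d$ and regard its edges as bars of fixed length.
The number of independent constraints imposed by the bars is the rank $r_d(G)$ of $G$ in the \defn{generic rigidity matroid} $\mathcal R_d$.
A graph on $n\geq d$ vertices is rigid exactly when this rank is $dn-\binom{d+1}{2}$ \cite{AR78}.
For $d\leq 2$ the rank is determined by counting edges in subgraphs \cite{Lam70,PG27}.
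For $d\geq 3$ no such description is known, and a basic difficulty is to find combinatorial certificates that the rank is small.
We resolve two conjectures about certificates of this kind, one negatively and one positively.

An \defn{abstract $d$-rigidity matroid} is a matroid on $E(K_n)$ of rank $dn-\binom{d+1}{2}$ in which every copy of $K_{d+2}$ is a circuit.
The notion is due to Graver~\cite{Gra91}, and this form of the definition to Nguyen~\cite{Ngu10}.
One example is $\mathcal R_d$.
Another is the \defn{generic cofactor matroid} $\mathcal C_d$, usually written $C^{d-2}_{d-1}$, which comes from bivariate splines.
Whiteley~\cite{Whi96} conjectured that every set which is independent in some abstract $d$-rigidity matroid is independent in $\mathcal C_d$.

We identify graphs with their edge sets.
A sequence $(Q_1,\ldots,Q_k)$ of copies of $K_{d+2}$ in $K_n$ is \defn{proper} if each $Q_i$ has an edge lying in none of $Q_1,\ldots,Q_{i-1}$.
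For $F\subseteq E(K_n)$ put
\[
  \val_d(F)=\min\bigl\{|F\cup Q_1\cup\dots\cup Q_k|-k\bigr\},
\]
where the minimum is over all proper sequences, including the empty one.
The rank of $F$ in every abstract $d$-rigidity matroid is at most $\val_d(F)$.
Clinch, Jackson and Tanigawa~\cite{CJT22a,CJT22b} proved Whiteley's conjecture for $d=3$, and showed that $\val_3$ is the rank function of $\mathcal C_3$.
The following extension was proposed as a strengthening of Whiteley's conjecture; see \cite{CJT22b} and \cite[Section~6]{JT24}.

\begin{conjecture}\label{con:val}
  For every $d\geq 1$, the rank function of $\mathcal C_d$ is $\val_d$.
\end{conjecture}

Jackson and Tanigawa~\cite{JT24} made companion conjectures for $\mathcal R_d$ and for Kalai's hyperconnectivity matroid, in which the sequences may also use a complete bipartite graph.
Bulavka and Tancer~\cite{BT26} recently disproved these, for $d\geq 5$ and $d\geq 3$ respectively.
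Their argument uses graphs that are independent in $\mathcal C_d$ but dependent in the other matroid, so it does not bear on Conjecture~\ref{con:val}.
Our main result is that this conjecture fails too, and that no other matroid can take the place of $\mathcal C_d$ in it.

\begin{theorem}\label{thm:val}
  Let $d\geq 54$ and $n\geq 7d+14$.
  There is a graph $G\subseteq K_n$ with $\val_d(G)\geq |E(G)|-41$ whose rank in every abstract $d$-rigidity matroid is at most $|E(G)|-42$.
  Moreover, $\val_d$ is not submodular, and hence is not the rank function of any matroid.
\end{theorem}

Theorem~\ref{thm:val} does not decide Whiteley's conjecture itself.
It also leaves Conjecture~\ref{con:val} open for $4\leq d\leq 53$, and we do not expect $54$ to be best possible.

Our construction resembles the approach of Haslegrave, Michaeli and Nixon~\cite{HMN26}, which builds on work of Hewetson, Jackson, Nixon and Smith~\cite{HJNS25}.
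They form graphs by coning and then deleting cone edges, keeping an exact count of the excess edges as the dimension rises.
In their setting each apex loses at most two edges.
We instead delete all edges from an apex to the outside of a prescribed subgraph, and use different apices for different subgraphs.
Coning carries the circuits of each subgraph from dimension $7$ to dimension $d$.
The subgraphs are arranged so that every edge of the resulting $42$ cliques is covered twice, and so no clique can come last in a proper sequence.
We also use the main theorem of~\cite{HMN26}; without it our argument works for $d\geq 62$.

The second conjecture concerns Maxwell's count.
A graph is \defn{$d$-sparse} if every set $X$ of at least $d$ vertices spans at most $d|X|-\binom{d+1}{2}$ edges.
For $d\geq 3$, the maximal $d$-sparse subgraphs of a graph can have different sizes.
Cheng and Sitharam~\cite{CS14} proved that each of them has at least $r_d(G)$ edges when $d=3$, and conjectured the same in every dimension.
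Guler and Jackson~\cite{GJ22} extended the result to $d\leq 11$.
We remove the restriction on $d$.

\begin{theorem}\label{thm:sparse}
  Let $d\geq 1$, and let $H$ be a maximal $d$-sparse subgraph of a graph $G$.
  Then $r_d(G)\leq |E(H)|$.
  In particular, if $G$ has $n\geq d$ vertices and is generically rigid in $\R^d$, then $|E(H)|=dn-\binom{d+1}{2}$.
\end{theorem}

As in \cite{CS14,GJ22}, we complete the maximal tight sets of $H$ to cliques.
The new step is to show that the stresses of these cliques are linearly independent, without putting the cliques in any order.
The same step gives the following bound.
Call a graph \defn{$d$-closed} if adding any missing edge increases $r_d$.

\begin{corollary}\label{cor:clusters}
  Let $G$ be a $d$-closed graph, and let $X_1,\ldots,X_N$ be the vertex sets of its maximal cliques of order at least $d+2$.
  Then
  \[
    r_d(G)\leq |E(G)|-\sum_{i=1}^N\binom{|X_i|-d}{2}.
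  \]
\end{corollary}

For $d=3$, the right-hand side is the value of the rank conjectured by Dress; see \cite{JJ05}.
The graph in Theorem~\ref{thm:val} attains equality in Corollary~\ref{cor:clusters}.
Thus in high dimensions this bound detects dependences that proper sequences miss.

\medskip

Section~\ref{sec:prelim} contains the facts about motions, stresses and cones that we use.
We construct the counterexample and prove Theorem~\ref{thm:val} in Section~\ref{sec:example}.
Theorem~\ref{thm:sparse} and Corollary~\ref{cor:clusters} are proved in Section~\ref{sec:sparse}, which does not depend on Section~\ref{sec:example}.

\section{Rigidity preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a graph, and fix points $p_v\in\R^d$, for $v\in V$, whose coordinates are algebraically independent over $\mathbb Q$.
For $q\colon V\to\R^d$, the \defn{strain} of $q$ on a pair $uv$ is $\langle q_u-q_v,\,p_u-p_v\rangle$.
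The \defn{rigidity matrix} of $G$ is the matrix of the linear map sending $q$ to its strains on $E$, and $r_d(G)$ is its rank.
The elements of its kernel are the \defn{motions} of $G$.
A motion is \defn{trivial} if it has the form $q_v=Ap_v+b$ with $A$ skew-symmetric.
When $|V|\geq d$, we call $G$ \defn{$d$-rigid} if all its motions are trivial, or equivalently if $r_d(G)=d|V|-\binom{d+1}2$.

A \defn{stress} of $G$ is a linear dependence among the rows of the rigidity matrix, that is, a function $\omega\colon E\to\R$ with
\[
  \sum_{u\,:\,uv\in E}\omega(uv)(p_v-p_u)=0\qquad\text{for all }v\in V.
\]
We extend stresses by zero to all other pairs.
They form a vector space $\Str(G)$, whose dimension $|E|-r_d(G)$ we call the \defn{excess} of $G$.
A graph is \defn{$d$-independent} if its excess is zero.
For a missing edge $e$, the following are equivalent: $r_d(G+e)>r_d(G)$; some motion of $G$ has nonzero strain on $e$; every stress of $G+e$ vanishes on $e$.

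Write $K(X)$ for the complete graph on $X$.
We use the following standard facts; see \cite{GSS93,Whi96}.
\begin{itemize}
  \item All motions of $K(X)$ are trivial. If $|X|\geq d$, its excess is
  \[
    \binom{|X|}{2}-d|X|+\binom{d+1}{2}=\binom{|X|-d}{2}.
  \]
  \item Two complete graphs with at least $d$ common vertices have a $d$-rigid union.
  \item A $d$-independent graph is $d'$-independent for all $d'\geq d$.
  \item A graph of maximum degree at most $d$ is independent in every abstract $d$-rigidity matroid.
\end{itemize}
All that we need to know about $\mathcal C_d$ is that it is an abstract $d$-rigidity matroid.

\begin{observation}[see \cite{CJT22b}]\label{obs:sequence}
  Let $(Q_1,\ldots,Q_k)$ be a proper sequence, and let $F'$ be an edge set containing every $Q_i$.
  Then $F'$ has rank at most $|F'|-k$ in every abstract $d$-rigidity matroid.
\end{observation}

\begin{proof}
  Choose $e_i\in Q_i\sm(Q_1\cup\dots\cup Q_{i-1})$, and delete $e_k,\ldots,e_1$ in that order.
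  The circuit $Q_i$ is still intact when $e_i$ is deleted, so the rank never drops.
\end{proof}

Given affine functions $f,g$ on $\R^d$, write $f(v)$ for $f(p_v)$ and put $\rho_{f,g}=f\,\nabla g-g\,\nabla f$.
This vector field defines a trivial motion, it vanishes wherever $f$ and $g$ both do, and
\begin{equation}\label{eq:rotation}
  \langle \rho_{f,g}(p_u),\,p_u-p_v\rangle=g(u)f(v)-f(u)g(v).
\end{equation}
If $Z$ is a set of $d-1$ vertices, then the trivial motions vanishing on $Z$ are the multiples of $\rho_{f,g}$, where $f,g$ is a basis of the affine functions vanishing on $Z$.

\begin{lemma}\label{lem:separation}
  Let $G\subseteq K(X)\cup K(Y)$ with $|X\cap Y|\leq d-1$, and let $u\in X\sm Y$ and $v\in Y\sm X$.
  Then $r_d(G+uv)>r_d(G)$.
\end{lemma}

\begin{proof}
  The points of $(X\cap Y)\cup\{u,v\}$ are affinely independent.
  Hence there are affine functions $f,g$ vanishing on $X\cap Y$ with $f(u)=g(v)=1$ and $f(v)=g(u)=0$.
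  The map which equals $\rho_{f,g}$ on $X$ and zero on $Y$ is a motion of $G$.
  By~\eqref{eq:rotation}, its strain on $uv$ is $-1$.
\end{proof}

\subsection{Coning}

To \defn{cone} a graph is to add an apex vertex adjacent to all existing vertices.

\begin{theorem}[Whiteley~\cite{Whi83}]\label{thm:coning}
  If $\hat G$ is obtained by coning $G$, then $r_{d+1}(\hat G)=r_d(G)+|V(G)|$.
\end{theorem}

Coning adds $|V(G)|$ edges, so the excess of $\hat G$ in dimension $d+1$ equals the excess of $G$ in dimension $d$.
The two graphs have the same missing edges.
Applying the theorem to $G+e$ for each missing edge $e$ therefore shows that $\hat G$ is $(d+1)$-closed whenever $G$ is $d$-closed.

The next result was proved by repeated coning with one or two cone edges removed.

\begin{theorem}[Haslegrave, Michaeli and Nixon~\cite{HMN26}]\label{thm:hmn}
  Let $G$ be a graph on $n\geq4$ vertices whose complement has maximum degree at most two and has no component that is a cycle of length three or four.
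  If $d\leq n-1$ and $dn-\binom{d+1}{2}\leq|E(G)|$, then $G$ is $d$-rigid.
\end{theorem}

\subsection{Partial cones}

When several groups of apices are each joined to only part of a graph, their contributions to a stress can be separated.

\begin{lemma}\label{lem:partial}
  Let $V(G)$ be partitioned into $V_0,A_1,\ldots,A_t$, and let $R_1,\ldots,R_t\subseteq V_0$.
  Suppose that, for each $i$, all neighbours of vertices of $A_i$ lie in $A_i\cup R_i$.
  Then every stress of $G$ can be written as $\omega'+\omega_1+\dots+\omega_t$, where $\omega_i$ is a stress of $K(A_i\cup R_i)$ and $\omega'$ is a stress of $G[V_0]\cup K(R_1)\cup\dots\cup K(R_t)$.
\end{lemma}

\begin{proof}
  Let $\omega$ be a stress of $G$.
  Let $\ell_i$ be the sum of the rows of the rigidity matrix indexed by edges meeting $A_i$, weighted by $\omega$.
  The vector $\ell_i$ vanishes at the vertices of $A_i$, since $\omega$ is a stress, so it is supported on $R_i$.
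  Like every row, it is orthogonal to the trivial motions.
  As $K(R_i)$ has no other motions, $\ell_i$ is a combination of the rows of $K(R_i)$.
  Subtracting this combination gives a stress $\omega_i$ of $K(A_i\cup R_i)$ that agrees with $\omega$ on all pairs meeting $A_i$.
  Now $\omega'=\omega-\sum_i\omega_i$ vanishes on every pair meeting some $A_i$, and has the required support.
\end{proof}

\section{A counterexample to the sequence formula}\label{sec:example}

We prove Theorem~\ref{thm:val} in three steps.
We first analyse a ring of six cliques in dimension $7$.
We then arrange seven copies of the ring in a fixed base graph, and finally cone each copy $d-7$ times.

\subsection{The ring}

Take disjoint sets $S_1,S_2,S_3$ of size $3$ and $T_1,T_2,T_3$ of size $6$.
The \defn{ring} is the union of the six complete graphs $K(S_i\cup T_k)$ with $i\neq k$.
It has $27$ vertices and $3\cdot3+3\cdot15+6\cdot18=162$ edges.
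Its maximal cliques are these six copies of $K_9$, and each vertex lies in two of them.

\begin{lemma}\label{lem:ring}
  The ring is $7$-closed and has excess $6$ in dimension $7$.
\end{lemma}

\begin{proof}
  We determine all motions of the ring in $\R^7$.
  Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and $S=S_1\cup S_2\cup S_3$.
  Let $f_k,g_k$ be a basis of the affine functions vanishing on $T_k$, and put $\rho_k=\rho_{f_k,g_k}$.
  For $u\in S_i$ and $v\in S_j$ put
  \[
    \varepsilon_k(uv)=g_k(u)f_k(v)-f_k(u)g_k(v).
  \]
  This is nonzero, since the eight points of $T_k\cup\{u,v\}$ are affinely independent.

  A motion $q$ of the ring is trivial on each of $S_i\cup T_k$ and $S_j\cup T_k$.
  These two trivial motions agree on $T_k$, so the first minus the second is $t_k\rho_k$ for a unique $t_k\in\R$.
  By~\eqref{eq:rotation}, the strain of $q$ between $S_i$ and $S_j$ is $t_k\varepsilon_k$.
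  We find the image and kernel of the linear map $q\mapsto t=(t_1,t_2,t_3)$.

  Let $\lambda$ be a nonzero affine dependence of the nine points of $S$.
  All its entries are nonzero, and the stresses of $K(S)$ are the multiples of $uv\mapsto\lambda_u\lambda_v$.
  A function on the pairs of $S$ is the strain of some map $S\to\R^7$ if and only if it is orthogonal to this stress.
  Consider the function that is zero inside each $S_i$ and equals $t_k\varepsilon_k$ between $S_i$ and $S_j$.
  For this function the condition reads
  \begin{equation}\label{eq:relation}
    c_1t_1+c_2t_2+c_3t_3=0,\qquad\text{where}\quad
    c_k=\sum_{u\in S_i,\ v\in S_j}\lambda_u\lambda_v\,\varepsilon_k(uv).
  \end{equation}

  We claim that $c_k\neq0$.
  Put $z_i=\sum_{u\in S_i}\lambda_u(1,p_u)\in\R^8$, and regard $f_k,g_k$ as linear functionals on $\R^8$.
  Then $c_k=g_k(z_i)f_k(z_j)-f_k(z_i)g_k(z_j)$.
  This is nonzero exactly when $z_i$, $z_j$ and the six vectors $(1,p_w)$ with $w\in T_k$ form a basis.
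  The vectors $z_i,z_j$ are linearly independent, because the six points of $S_i\cup S_j$ are affinely independent.
  Up to a common scalar they are rational functions of the points of $S$, so the claim follows from the genericity of the points of $T_k$.

  Every motion satisfies~\eqref{eq:relation}.
  Conversely, let $t$ satisfy~\eqref{eq:relation}, and choose $q\colon S\to\R^7$ with the strains described above.
  The map which equals $t_k\rho_k$ on $S_i$ and zero on $S_j\cup T_k$ is a motion of $K(S_i\cup T_k)\cup K(S_j\cup T_k)$.
  It has the same strains as $q$ on all pairs of $S_i\cup S_j$, so after adding a trivial motion it agrees with $q$ there.
  This extends $q$ to each $T_k$, and gives a motion of the ring with parameters $t$.
  Hence the image is the plane~\eqref{eq:relation}.

  If $t=0$, then $q$ has no strain on $K(S)$ and is trivial on $S$.
  After subtracting a trivial motion, $q$ vanishes on $S$, and on each $T_k$ it is given by a trivial motion vanishing on $S_i\cup S_j$.
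  There is a one-dimensional choice for each $k$, and every choice gives a motion with $t=0$.
  So the kernel has dimension $28+3$, and the space of all motions has dimension $33$.
  The rank of the ring is thus $7\cdot27-33=156$, and its excess is $162-156=6$.

  Finally, consider a missing edge.
  If it has an end in $T_k$, then its ends are separated by the six vertices of $S_i\cup S_j$, and Lemma~\ref{lem:separation} applies.
  Otherwise it joins some $S_i$ to $S_j$.
  Since $c_i\neq0$, there is a solution of~\eqref{eq:relation} with $t_k\neq0$, and a corresponding motion has nonzero strain on this edge.
\end{proof}

\subsection{The base graph}

For $i\in\mathbb Z_7$ put
\[
  \sigma_i=\{i,i+1,i+3\}\qquad\text{and}\qquad\tau_i=\{i,i+2,i+3\}.
\]
These are the faces of the seven-vertex triangulation of the torus.
Every pair of elements of $\mathbb Z_7$ lies in exactly one triple $\sigma_i$ and exactly one triple $\tau_j$.
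Assign pairwise disjoint \defn{classes} of vertices to the triples, with three vertices for each $\sigma_i$ and six for each $\tau_j$.
Let $V_0$ be the union of the classes, so that $|V_0|=63$.

The \defn{base graph} $B$ has vertex set $V_0$.
Each class is a clique, the classes of $\sigma_i$ and $\tau_j$ are completely joined when $|\sigma_i\cap\tau_j|=2$, and there are no other edges.
Each class is joined to three others, so $B$ has maximum degree $20$.
Its cliques have at most nine vertices.

For $x\in\mathbb Z_7$, let $R_x$ be the union of the six classes whose triples contain $x$.

\begin{observation}\label{obs:base}
  Each graph $B[R_x]$ is a copy of the ring.
  Its six maximal cliques have vertex sets $R_x\cap R_y$, for $y\neq x$.
\end{observation}

\begin{proof}
  By translation we may take $x=0$.
  The triples containing $0$ are
  \[
    \{0,1,3\},\quad\{0,3,2\},\quad\{0,2,6\},\quad\{0,6,4\},\quad\{0,4,5\},\quad\{0,5,1\}.
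  \]
  In this cyclic order they alternate between the two types, and two of them share a second element exactly when they are consecutive.
  Each $y\neq0$ is the second common element of one consecutive pair, and lies in no other triple of the list.
\end{proof}

Put $B^+=\bigcup_xK(R_x)$, and note that $B\subseteq B^+$.

\begin{lemma}\label{lem:base}
  Let $d\geq54$.
  For every pair $e$ of vertices of $V_0$, the graph $B^++e$ is $d$-independent.
\end{lemma}

\begin{proof}
  The triples $\sigma_i$ and $\tau_{i+2}=\{i+2,i+4,i+5\}$ are disjoint, so $B^+$ has no edge between their classes.
  The complement of $B^+$ therefore contains seven vertex-disjoint copies of $K_{3,6}$, each of which contains a path with six edges.
  From the $42$ edges of these paths choose a set $L$ of $36$ edges not including $e$.

  The graph $K(V_0)-L$ contains $B^++e$, and its number of edges is
  \[
    \binom{63}{2}-36=1917=54\cdot63-\binom{55}{2}.
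  \]
  Its complement is a disjoint union of paths, so it is $54$-rigid by Theorem~\ref{thm:hmn}.
  By the edge count it is $54$-independent, and hence $d$-independent.
\end{proof}

For $d\geq62$ the lemma is immediate, since $K(V_0)$ is then $d$-independent.

\subsection{Adding the cones}

Fix $d\geq54$.
For each $x\in\mathbb Z_7$ take a set $A_x$ of $d-7$ new vertices, and join them to one another and to all of $R_x$.
Let $G$ be the graph obtained from $B$ in this way; it has $63+7(d-7)=7d+14$ vertices.
Put $P_x=G[A_x\cup R_x]$.
This graph is obtained by coning the ring $d-7$ times.
By Lemma~\ref{lem:ring} and Theorem~\ref{thm:coning}, it is $d$-closed and has excess $6$ in dimension $d$.

For distinct $x,y\in\mathbb Z_7$, let $Q_{x,y}$ be the complete graph on $A_x\cup(R_x\cap R_y)$.

\begin{lemma}\label{lem:cliques}
  The copies of $K_{d+2}$ in $G$ are the $42$ graphs $Q_{x,y}$.
  Every proper sequence of them has at most $41$ terms.
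\end{lemma}

\begin{proof}
  A clique of order $d+2$ is too large to lie in $B$, so it meets some $A_x$ and lies in $P_x$.
  By Observation~\ref{obs:base}, the maximal cliques of $P_x$ are the graphs $Q_{x,y}$ with $y\neq x$, and each has order $(d-7)+9=d+2$.
  This proves the first statement.

  The terms of a proper sequence are distinct.
  It therefore suffices to show that every edge of $Q_{x,y}$ lies in another of the $42$ cliques, since then none of them can come after all the others.
  An edge inside $R_x\cap R_y$ lies in $Q_{y,x}$.
  An edge inside $A_x$ lies in every $Q_{x,z}$.
  Any other edge joins $A_x$ to the class of a triple $\{x,y,z\}$, and then it lies in $Q_{x,z}$.
\end{proof}

\begin{lemma}\label{lem:closed}
  The graph $G$ is $d$-closed, and $r_d(G)=|E(G)|-42$.
\end{lemma}

\begin{proof}
  If a missing edge has an end in $A_x$, then its other end is outside $A_x\cup R_x$.
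  The ends are separated by $R_x$, and $|R_x|=27\leq d-1$, so adding this edge increases the rank by Lemma~\ref{lem:separation}.

  Now let $e$ be a missing edge inside $V_0$, and let $\omega$ be a stress of $G+e$.
  By Lemma~\ref{lem:partial},
  \[
    \omega=\omega'+\sum_x\omega_x,
  \]
  where $\omega_x$ is a stress of $K(A_x\cup R_x)$ and $\omega'$ is a stress of $B^++e$.
  Lemma~\ref{lem:base} gives $\omega'=0$.

  Two different sets $A_x\cup R_x$ and $A_y\cup R_y$ meet in a clique of $G$.
  Hence a missing edge of $P_x$ lies in no other set $A_y\cup R_y$, and $\omega_x$ agrees with $\omega$ on it.
  It follows that $\omega_x$ is a stress of $P_x+e$ if $e\subseteq R_x$, and of $P_x$ otherwise.
  As $P_x$ is $d$-closed, in both cases $\omega_x$ is a stress of $P_x$.
  In particular $\omega(e)=0$.
  This shows that $G$ is $d$-closed.

  Every stress of $G$ is also a stress of $G+e$, so the same argument gives $\Str(G)=\sum_x\Str(P_x)$.
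  This sum is direct.
  Indeed, if $\sum_x\omega_x=0$ with $\omega_x\in\Str(P_x)$, then each $\omega_x$ vanishes on the edges meeting $A_x$.
  It is then a stress of the $d$-independent graph $B$, and so is zero.
  Thus $G$ has excess $7\cdot6=42$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
  Regard $G$ as a subgraph of $K_n$.
  By Lemma~\ref{lem:closed}, adding any edge of $K_n$ to $G$ increases $r_d$; this is clear for an edge with an end outside $V(G)$.

  Suppose that a proper sequence $(Q_1,\ldots,Q_k)$ satisfies $|G'|-k\leq|E(G)|-42$, where $G'=G\cup Q_1\cup\dots\cup Q_k$.
  Observation~\ref{obs:sequence} and Lemma~\ref{lem:closed} give
  \[
    r_d(G')\leq|G'|-k\leq r_d(G).
  \]
  Hence $G'=G$, so all the $Q_i$ lie in $G$ and $k\geq42$.
  This contradicts Lemma~\ref{lem:cliques}.
  Therefore
  \begin{equation}\label{eq:lower}
    \val_d(G)\geq|E(G)|-41.
  \end{equation}

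  Next let $\varphi$ be any submodular function on subsets of $E(K_n)$ with $\varphi\leq\val_d$ and $\varphi(B)=|B|$.
  For fixed $x$, the six cliques $Q_{x,y}$ form a proper sequence, since the edges between the two classes of $R_x\cap R_y$ lie in only one of them.
  Thus $\varphi(B\cup P_x)\leq|B\cup P_x|-6$.
  The seven edge sets $B\cup P_x$ have union $G$, and any two of them meet exactly in $B$.
  Applying submodularity six times, we obtain
  \begin{equation}\label{eq:upper}
    \varphi(G)\leq\sum_x\varphi(B\cup P_x)-6\varphi(B)
    \leq\sum_x|B\cup P_x|-6|B|-42=|E(G)|-42.
  \end{equation}

  Since $B$ has maximum degree $20$, it is independent in every abstract $d$-rigidity matroid.
  So~\eqref{eq:upper} applies to the rank function of any such matroid.
  We also have $|B|=r_d(B)\leq\val_d(B)\leq|B|$.
  If $\val_d$ were submodular, we could therefore take $\varphi=\val_d$ in~\eqref{eq:upper}, contradicting~\eqref{eq:lower}.
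\end{proof}

\section{Maximal sparse subgraphs}\label{sec:sparse}

Fix $d\geq1$ and generic points $p_v\in\R^d$ for $v\in V$.
Write $\Str(X)$ for $\Str(K(X))$.
The results of this section follow from a dichotomy for families of cliques.

\begin{theorem}\label{thm:dichotomy}
  Let $X_1,\ldots,X_N\subseteq V$ be sets of size at least $d+2$, any two of which share at most $d+1$ vertices.
  Then at least one of the following holds.
  \begin{enumerate}[(i)]
    \item The sum $\Str(X_1)+\dots+\Str(X_N)$ is direct.
    \item There is a set $I\subseteq\{1,\ldots,N\}$ with $|I|\geq2$ such that $\sum_{i\in I}\Str(X_i)$ is direct and $\bigcup_{i\in I}K(X_i)$ is $d$-rigid.
  \end{enumerate}
\end{theorem}

The proof works with the spaces of affine dependences
\[
  L_i=\Bigl\{\lambda\in\R^V:\ \lambda\text{ is supported on }X_i,\ \ \sum_v\lambda(v)=0,\ \ \sum_v\lambda(v)p_v=0\Bigr\}.
\]
Sums of such spaces were studied by Whiteley~\cite{Whi89} in scene analysis.
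The last part of the proof differentiates a dependence at a generic point, a device familiar from Connelly's work on global rigidity~\cite{Con05}.

\begin{proof}
  The \defn{stress matrix} of a stress $\omega$ is the symmetric $V\times V$ matrix with off-diagonal entries $-\omega(uv)$ and zero row sums.
  If $\omega\in\Str(X_i)$, then every column of its stress matrix lies in $L_i$.
  Hence (i) holds if the sum $L_1+\dots+L_N$ is direct.

  Otherwise, let $I$ be minimal such that $\sum_{i\in I}L_i$ is not direct.
  Clearly $|I|\geq2$, and we show that $I$ satisfies (ii).
  Note that $L_i\cap L_j=0$ for $i\neq j$, because any $d+1$ of the points are affinely independent.

  First suppose that $\sum_{i\in I}\Omega_i=0$, where $\Omega_i$ is the stress matrix of an element of $\Str(X_i)$.
  Fix distinct $j,m\in I$.
  By minimality the sum $\sum_{i\in I\sm\{m\}}L_i$ is direct.
  So there is a matrix $\Pi$ that acts as the identity on $L_j$ and as zero on $L_i$ for all $i\in I\sm\{j,m\}$.
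  Multiplying the relation by $\Pi$ gives $\Omega_j=-\Pi\Omega_m$, and transposing gives
  \[
    \Omega_j=-\Omega_m\Pi^{\mathsf T}.
  \]
  Thus the columns of $\Omega_j$ lie in $L_m$ as well as in $L_j$, and $\Omega_j=0$.
  Since $j$ was arbitrary, $\sum_{i\in I}\Str(X_i)$ is direct.

  It remains to prove rigidity.
  Choose $\lambda_i\in L_i$ for $i\in I$, not all zero, with $\sum_{i\in I}\lambda_i=0$.
  By minimality every $\lambda_i$ is nonzero.
  Let $q$ be a motion of $\bigcup_{i\in I}K(X_i)$.
  For each $i\in I$ there are $A_i$ and $b_i$, with $A_i$ skew-symmetric, such that $q_v=A_ip_v+b_i$ for all $v\in X_i$.

  Fix a vertex $w$ of the union and a vector $\xi\in\R^d$, and move the point $p_w$ to $p_w+s\xi$.
  The conditions on the tuple $(\lambda_i)_{i\in I}$ form a homogeneous linear system whose coefficients are integer polynomials in the coordinates of the points.
  Its rank is maximal at a generic configuration, and so is constant for small $s$.
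  Hence our solution extends to a differentiable curve of solutions.
  Let $\mu_i$ be the derivative of $\lambda_i$ along this curve at $s=0$.
  Then $\mu_i$ is supported on $X_i$, and
  \[
    \sum_{i\in I}\mu_i=0,\qquad
    \sum_v\mu_i(v)=0,\qquad
    \sum_v\mu_i(v)p_v=-\lambda_i(w)\xi.
  \]
  It follows that
  \[
    0=\sum_{i\in I}\sum_v\mu_i(v)q_v
     =\sum_{i\in I}\sum_v\mu_i(v)(A_ip_v+b_i)
     =-\sum_{i\in I}\lambda_i(w)A_i\xi.
  \]
  As $\xi$ was arbitrary, $\sum_i\lambda_i(w)A_i=0$.
  Since $\lambda_i(w)=0$ unless $w\in X_i$, we also have
  \[
    \sum_i\lambda_i(w)(A_ip_w+b_i)=\sum_i\lambda_i(w)\,q_w=0,
  \]
  and therefore $\sum_i\lambda_i(w)b_i=0$.

  Now fix one coordinate position in the pairs $(A_i,b_i)$, and let $\alpha_i$ be the entry of $(A_i,b_i)$ in that position.
  The equations above hold for every $w$, so $\sum_i\alpha_i\lambda_i=0$.
  For any $j\in I$ this gives
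  \[
    \sum_{i\in I\sm\{j\}}(\alpha_i-\alpha_j)\lambda_i=0.
  \]
  By minimality every term vanishes, so $\alpha_i=\alpha_j$ for all $i\in I$.
  Thus all the pairs $(A_i,b_i)$ coincide, and $q$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
  Write $e(X)$ for the number of edges of $H$ inside $X$.
  Call $X$ \defn{tight} if $|X|\geq d$ and $e(X)=d|X|-\binom{d+1}{2}$.
  If tight sets $X$ and $Y$ share at least $d$ vertices, then
  \[
    e(X\cup Y)\geq e(X)+e(Y)-e(X\cap Y)\geq d|X\cup Y|-\binom{d+1}{2},
  \]
  so $X\cup Y$ is tight.
  Let $X_1,\ldots,X_N$ be the maximal tight sets of size at least $d+2$.
  Any two of them share at most $d-1$ vertices.

  By the maximality of $H$, both ends of any edge of $G$ outside $H$ lie in a common tight set.
  Tight sets of size $d$ or $d+1$ are cliques of $H$, so such an edge lies inside some $X_i$.
  Thus $G$ is a subgraph of $H\cup K(X_1)\cup\dots\cup K(X_N)$.

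  Since $X_i$ is tight, the number of edges of $K(X_i)$ outside $H$ equals $\dim\Str(X_i)$.
  Suppose that $\sum_{i\in I}\Str(X_i)$ is direct, and let $F$ be either $\bigcup_{i\in I}K(X_i)$ or the union of this graph with $H$.
  Then
  \begin{equation}\label{eq:count}
    r_d(F)\leq|E(F)|-\sum_{i\in I}\dim\Str(X_i)\leq|E(F)\cap E(H)|,
  \end{equation}
  because every edge of $F$ outside $H$ is counted at least once in the sum.

  Apply Theorem~\ref{thm:dichotomy}.
  If (ii) holds, put $U=\bigcup_{i\in I}X_i$ and $F=\bigcup_{i\in I}K(X_i)$.
  Then~\eqref{eq:count} gives
  \[
    d|U|-\binom{d+1}{2}=r_d(F)\leq e(U).
  \]
  So $U$ is tight, which contradicts the maximality of the sets $X_i$, as $|I|\geq2$.
  Hence (i) holds.
  Taking $F=H\cup K(X_1)\cup\dots\cup K(X_N)$ in~\eqref{eq:count}, we conclude that $r_d(G)\leq r_d(F)\leq|E(H)|$.

  The last assertion follows because the sparsity of $H$ gives $|E(H)|\leq dn-\binom{d+1}{2}$.
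\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clusters}]
  Every $d$-rigid subgraph of a $d$-closed graph lies in a clique.
  Hence any two of the sets $X_i$ share at most $d-1$ vertices, and alternative (ii) of Theorem~\ref{thm:dichotomy} cannot hold.
  So $\Str(G)$ contains the direct sum of the spaces $\Str(X_i)$, whose dimension is $\sum_i\binom{|X_i|-d}{2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR78}
L.~Asimow and B.~Roth, The rigidity of graphs, \emph{Trans. Amer. Math. Soc.} 245 (1978), 279--289.

\bibitem{BT26}
D.~Bulavka and M.~Tancer, Maximal matroids and counterexamples, arXiv:2606.14663 (2026).

\bibitem{CS14}
J.~Cheng and M.~Sitharam, Maxwell-independence: a new rank estimate for the 3-dimensional generic rigidity matroid, \emph{J. Combin. Theory Ser. B} 105 (2014), 26--43.

\bibitem{CJT22a}
K.~Clinch, B.~Jackson and S.~Tanigawa, Abstract 3-rigidity and bivariate $C^1_2$-splines I: Whiteley's maximality conjecture, \emph{Discrete Anal.} (2022), Paper No.~2.

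\bibitem{CJT22b}
K.~Clinch, B.~Jackson and S.~Tanigawa, Abstract 3-rigidity and bivariate $C^1_2$-splines II: Combinatorial characterization, \emph{Discrete Anal.} (2022), Paper No.~3.

\bibitem{Con05}
R.~Connelly, Generic global rigidity, \emph{Discrete Comput. Geom.} 33 (2005), 549--563.

\bibitem{Gra91}
J.~E.~Graver, Rigidity matroids, \emph{SIAM J. Discrete Math.} 4 (1991), 355--368.

\bibitem{GSS93}
J.~Graver, B.~Servatius and H.~Servatius, \emph{Combinatorial Rigidity}, American Mathematical Society, 1993.

\bibitem{GJ22}
H.~Guler and B.~Jackson, A necessary condition for generic rigidity of bar-and-joint frameworks in $d$-space, \emph{J. Graph Theory} (2022).

\bibitem{HMN26}
J.~Haslegrave, P.~Michaeli and A.~Nixon, Rigidity of complements of bounded-degree graphs, arXiv:2609.05058 (2026).

\bibitem{HJNS25}
J.~Hewetson, B.~Jackson, A.~Nixon and B.~Smith, $k$-fold circuits and coning in rigidity matroids, preprint (2025).

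\bibitem{JJ05}
B.~Jackson and T.~Jord\'an, The Dress conjectures on rank in the 3-dimensional rigidity matroid, \emph{Adv. in Appl. Math.} 35 (2005), 355--367.

\bibitem{JT24}
B.~Jackson and S.~Tanigawa, Maximal matroids in weak order posets, \emph{J. Combin. Theory Ser. B} 165 (2024), 20--46.

\bibitem{Lam70}
G.~Laman, On graphs and rigidity of plane skeletal structures, \emph{J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{Ngu10}
V.-H.~Nguyen, On abstract rigidity matroids, \emph{SIAM J. Discrete Math.} 24 (2010), 363--369.

\bibitem{PG27}
H.~Pollaczek-Geiringer, \"Uber die Gliederung ebener Fachwerke, \emph{Z. Angew. Math. Mech.} 7 (1927), 58--72.

\bibitem{Whi83}
W.~Whiteley, Cones, infinity and 1-story buildings, \emph{Structural Topology} 8 (1983), 53--70.

\bibitem{Whi89}
W.~Whiteley, A matroid on hypergraphs, with applications in scene analysis and geometry, \emph{Discrete Comput. Geom.} 4 (1989), 75--95.

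\bibitem{Whi96}
W.~Whiteley, Some matroids from discrete applied geometry, in \emph{Matroid Theory}, Contemp. Math. 197, American Mathematical Society, 1996, 171--311.

\end{thebibliography}

\end{document}
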